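\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide,hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Vb}{\mathbb{V}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vt}{\tilde v}
\newcommand{\nn}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
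\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{Global Well-Posedness of the 3D Stochastic Primitive Equations with Physical Boundary Conditions, Topography and Large Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence, pathwise uniqueness and continuous dependence for the stochastic 3D primitive equations in a bounded basin of varying depth, with no-slip bottom and walls, wind stress and heat flux at the surface, and arbitrarily large $H^1$ data. The transport noise is given by $C^2$ vector fields tangent to the boundary, which may depend on depth. In Stratonovich form it may have any size, and in It\^o form only parabolicity is required. This solves, for such noise, a problem left open by Brze\'zniak and Slav\'ik. The solutions are strong in the stochastic sense and have locally bounded paths in $L^6$. They are weak in the PDE sense, and in general this cannot be improved. The proof uses a baroclinic mode corrected by a boundary layer, whose equation contains neither the surface pressure nor the bottom stress.
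\end{abstract}

{\small\textbf{\textit{MSC2020---}} 35Q86, 60H15, 35R60, 76M35, 86A05}

\tableofcontents

\section{Introduction}

Large-scale ocean circulation is described by the primitive equations, in which the vertical momentum balance of a Boussinesq fluid is replaced by the hydrostatic one. When the unresolved eddies are modelled by transport noise, the system is
\begin{gather}
\label{eq:pe.v}
\begin{multlined}
dv+\Big[v\cdot\nabla v+w\partial_zv-\mu\Delta v-\nu\partial_{zz}v+f_0\vec k\times v-\beta\nabla\int_z^0T\,dz'\Big]dt+\nabla dp_S\\
=F_v\,dt+\sum_k\big[\phi_k\cdot\nabla_3v+\sigma_k^v(U)\big]dW^k,
\end{multlined}\\
\div v+\partial_zw=0,\qquad \partial_zp_S=0,\\
\label{eq:pe.T}
dT+\big[v\cdot\nabla T+w\partial_zT-\mu\Delta T-\nu\partial_{zz}T\big]dt=F_T\,dt+\sum_k\big[\phi_k\cdot\nabla_3T+\sigma_k^T(U)\big]dW^k.
\end{gather}
Here $v$ and $w$ are the horizontal and vertical velocities, $T$ is the temperature, $U=(v,T)$, and $p_S$ is the time-integrated surface pressure. The coefficients $\mu,\nu>0$ and $f_0,\beta\in\Rb$ are constant. The operators $\nabla$, $\div$, $\Delta$ are horizontal and $\nabla_3$ is the full gradient. The fluid fills the basin
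\[
\Mc=\{(x,z): x\in\Mc_0,\ -h(x)<z<0\}
\]
with surface $\Gamma_i$, lateral wall $\Gamma_l$ and bottom $\Gamma_b$. The physical boundary conditions are
\begin{equation}
\label{eq:bc}
\begin{aligned}
&\text{on }\Gamma_i: && \nu\partial_zU+\alpha U=F_\Gamma,\quad w=0,\\
&\text{on }\Gamma_l\cup\Gamma_b: && v=0,\quad (\mu\nabla T,\nu\partial_zT)\cdot\vec n=0,\\
&\text{on }\Gamma_b: && w=0,
\end{aligned}
\end{equation}
where $\alpha=\operatorname{diag}(\alpha_v,\alpha_v,\alpha_T)\geq0$ and $F_\Gamma$ consists of the wind stress and the heat flux.

For the deterministic system, Lions, Temam and Wang \cite{LTW} constructed global weak solutions. Cao and Titi \cite{CT} and Kobelkov \cite{Ko} proved global strong well-posedness over a flat bottom. Kukavica and Ziane \cite{KZ} treated no-slip conditions and varying topography.

The stochastic theory has not reached the setting of \cite{KZ}. Under physical boundary conditions, local strong solutions \cite{DGT} and global martingale solutions without uniqueness \cite{GTW} are known. Global well-posedness was proved over a flat, stress-free bottom, for additive noise in \cite{GH} and for multiplicative noise in \cite{DGTZ}. In the same geometry, Brze\'zniak and Slav\'ik \cite{BS} allowed a small noise transporting the vertical average of $v$. They stated as an open problem the well-posedness with non-homogeneous physical boundary conditions, varying topography and gradient-dependent noise. Agresti, Hieber, Hussein and Saal \cite{AHHS} and Agresti \cite{Ag} later treated large noise transporting the full velocity. Their domains are flat and horizontally periodic, with no no-slip boundary, and the horizontal part of $\phi_k$ is independent of $z$. More recent global results concern noise in the surface boundary condition \cite{Zo} and jump noise \cite{SLS}.

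We solve the problem from \cite{BS} for transport noise tangent to the boundary. Theorem \ref{thm:main} gives global well-posedness of \eqref{eq:pe.v}--\eqref{eq:bc} with no smallness condition on the data, the slope of the bottom or the Stratonovich noise, and with no restriction on how the noise depends on depth. To our knowledge the theorem is new even for $\phi_k=0$ and general Lipschitz $\sigma$. We do assume a smooth basin with depth bounded below, and our $\phi_k$ are smoother than those in \cite{AHHS,Ag}.

The global results for interior noise cited above rely on $H^1$ estimates or on estimates of $\partial_zv$. Here the projected noise violates the no-slip condition, and in general there is no solution with values in $H^2$, even for a short time (Proposition \ref{prop:no.strong}). Such compatibility conditions go back to Flandoli \cite{Fl}, and they are a known obstacle for the Navier--Stokes equations \cite{Go,LZ,AV2}. In particular we have no trace of $\partial_zv$ on the bottom, the term through which the bottom enters the deterministic pressure estimate.

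Our argument has three parts. First, we regard $v$ as a function of $x$ with values in the dual of a vertical $H^1$ space. Up to errors concentrated near the bottom, this function solves a two-dimensional parabolic system, and it gains horizontal regularity. Second, we modify the baroclinic mode of \cite{CT}: at distance $\zeta$ from the bottom we subtract only the frequencies above $1/\zeta$ of a vertical average of $v$. The result satisfies the no-slip condition and an advection--diffusion equation with controlled sources, which yields an $L^6$ bound. As in \cite{CT,KZ}, this bound closes because the pressure is two-dimensional. Third, the gain of regularity applied to a difference of solutions controls the difference of the vertical velocities, and this gives uniqueness.

Section \ref{sec:setting} contains the setting and the results. Section \ref{sec:averages} proves the gain of regularity, and Section \ref{sec:global} contains the $L^6$ estimates and the proofs of the main results. The linear estimates that we need are proved in the Appendix.

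\section{Mathematical setting}
\label{sec:setting}

\subsection{Reformulation of the problem}

Let $\Mc_0\subset\Rb^2$ be a bounded domain with smooth boundary and let $h\in C^\infty(\overline{\Mc_0})$ be strictly positive. We use the terrain-following coordinate $\zeta=1+z/h(x)$. It identifies $\Mc$ with $\Mc_0\times(0,1)$, the bottom with $\{\zeta=0\}$, and the volume element with $h\,dx\,d\zeta$. All integrals in $x$ carry the weight $h$, except those over $\Gamma_i$. From now on $\nabla$ is taken at fixed $\zeta$, and
\[
\nabla_3=(\nabla,\partial_\zeta),\qquad \div_hb=h^{-1}\div(hb),\qquad \bar v=\int_0^1v\,d\zeta .
\]
The physical derivatives become $\nabla+(1-\zeta)h^{-1}\nabla h\,\partial_\zeta$ and $h^{-1}\partial_\zeta$. The viscous form is therefore $(\mathsf a\nabla_3U,\nabla_3\Phi)$, where $(\cdot,\cdot)$ is the inner product of $L^2(\Mc)$ and $\mathsf a$ is a smooth, symmetric, uniformly positive matrix with
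\[
\mathsf a^{ij}=\mu\delta^{ij},\qquad \mathsf a^{j3}|_{\zeta=1}=0\qquad(i,j=1,2).
\]
The transport operator $v\cdot\nabla+w\partial_z$ becomes $\ub(v)\cdot\nabla_3$, where
\[
\ub(v)=(v,\omega(v)),\qquad \omega(v)=-\div_h\int_0^\zeta v\,d\zeta'.
\]
We write $\phi_k=(\phi_k^H,\phi_k^3)$ for the components of the noise fields in the new coordinates.

\subsection{Function spaces and operators}

We write $\|\cdot\|_q$ for the norm of $L^q(\Mc)$. In a mixed norm such as $L^q_\zeta L^p_x$, the rightmost variable is integrated first. Let $H^1_\Gamma$ consist of the $H^1$ functions vanishing on $\Gamma_l\cup\Gamma_b$, and put
\begin{gather*}
H_1=\{v\in L^2(\Mc)^2:(v,\nabla\pi)=0\text{ for all }\pi\in H^1(\Mc_0)\},\qquad V_1=H_1\cap(H^1_\Gamma)^2,\\
H=H_1\times L^2(\Mc),\qquad V=V_1\times H^1(\Mc).
\end{gather*}
Let $P$ be the orthogonal projection onto $H_1$ or $H$, and let $Q=I-P$. The field $Qv=Q\bar v$ is a gradient independent of $\zeta$. The energy norm is
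\[
\|U\|_{\Ec(t)}=\sup_{[0,t]}\|U\|_2+\|U\|_{L^2(0,t;H^1)} .
\]
The two-dimensional Gagliardo--Nirenberg inequality and the bound $\|f\|_{L^\infty_\zeta L^2_x}^2\lesssim\|f\|_2\|f\|_{H^1}$ give
\begin{equation}
\label{eq:GN}
\|f\|_{L^m_xL^2_\zeta}\lesssim\|f\|_2^{2/m}\|f\|_{H^1}^{1-2/m}\quad(2\le m<\infty),\qquad
\|f\|_{L^6_\zeta L^3_x}\lesssim\|f\|_2^{1/3}\|f\|_{H^1}^{2/3}.
\end{equation}

We call $b\in H_1\cap H^1(\Mc)^2$ \emph{admissible} if it vanishes on $\Gamma_l$. In that case $(\ub(b),\nabla_3\psi)=0$ for all $\psi\in H^1$, and Hardy's inequality gives
\begin{equation}
\label{eq:omega}
\|\omega(b)\|_{L^2_xL^\infty_\zeta}+\|\omega(b)/\zeta\|_2\lesssim\|b\|_{H^1}.
\end{equation}
Set $n(b,U,\Phi)=-(U,\ub(b)\cdot\nabla_3\Phi)$. If $U\in H^1$ and $|\ub(b)|U\in L^2$, then $n(b,U,U)=0$. To see this, take for $\psi$ Lipschitz approximations of the square applied to the components of $U$, and use dominated convergence.

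Fix $\theta\in\{0,1\}$. We define $B_k:V\to H$ and $A,L:V\to V'$ by
\begin{gather*}
B_kU=P(\phi_k\cdot\nabla_3U),\qquad
\langle AU,\Phi\rangle=(\mathsf a\nabla_3U,\nabla_3\Phi)+\frac\theta2\sum_k(B_kU,B_k\Phi),\\
\langle L(U),\Phi\rangle=(F_U+\ell U,\Phi)+\int_{\Gamma_i}(F_\Gamma-\alpha U)\cdot\Phi\,dx .
\end{gather*}
Here $F_U=(F_v,F_T)$, and the bounded linear map $\ell:V\to L^2$ collects the Coriolis and buoyancy terms. We use the same letters for the velocity components of these operators. With $\mathsf a_\theta=\mathsf a+\frac\theta2\sum_k\phi_k\otimes\phi_k$, we have $\langle Av,\Phi\rangle=(\mathsf S,\nabla_3\Phi)$ for $v,\Phi\in V_1$, where
\begin{equation}
\label{eq:stress}
\mathsf S=\mathsf a\nabla_3v+\frac\theta2\sum_k\phi_k\otimes B_kv=\mathsf a_\theta\nabla_3v-\frac\theta2\sum_k\phi_k\otimes Q(\phi_k\cdot\nabla_3v).
\end{equation}

The following assumptions hold throughout. They do not depend on which of the two coordinate systems is used.
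\begin{enumerate}
\item[(A1)] The numbers $c_k=\|\phi_k\|_{C^2(\overline\Mc)}$ are square summable, and each $\phi_k$ is tangent to $\partial\Mc$.
\item[(A2)] There is $\kappa\in(0,2)$ with $(1-\theta)\sum_k(\phi_k\cdot\xi)^2\le(2-\kappa)\,\mathsf a\xi\cdot\xi$ on $\Mc$ for all $\xi\in\Rb^3$.
\item[(A3)] The map $\sigma=(\sigma_k)_k$ is Lipschitz from $H$ to $\ell^2(L^2)$ and from $V$ to $\ell^2(H^1)$.
\item[(A4)] $F_U\in L^2(0,t;L^2(\Mc))$ and $F_\Gamma\in L^3((0,t)\times\Gamma_i)$ for all $t>0$, and both are deterministic.
\end{enumerate}
Condition (A2) is void for $\theta=1$. For $\theta=0$ it is the usual parabolicity condition.

\paragraph{A weak norm in the vertical variable.}
Let $H^1_\delta$ be $H^1(0,1)$ with the inner product $\int_0^1(\chi\psi+\delta^2\chi'\psi')$. The number $\delta\in(0,1]$ depends only on the basin and on (A1)--(A2), and it is fixed in Appendix \ref{app:smr}. Let $\Xc\supset L^1(0,1)$ be the dual of $H^1_\delta$ and let $\Lambda:\Xc\to H^1_\delta$ be the Riesz isometry, so that $(f,f')_\Xc=\langle f,\Lambda f'\rangle$. Since $\Lambda1=1$, the map $\Lambda$ preserves the mean $\bar f=\langle f,1\rangle$, and constants are orthogonal in $\Xc$ to elements of mean zero. Hence $Py=y-Q\bar y$ is also the orthogonal projection of $L^2_x\Xc=L^2(\Mc_0;\Xc^2)$ onto
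\[
\Hb=\{y\in L^2_x\Xc:Q\bar y=0\}.
\]
Let $\Vb=\Hb\cap H^1_0(\Mc_0;\Xc^2)$, and let $\Ab$ be the self-adjoint operator on $\Hb$ associated with the form $\|y\|_\Vb^2=\mu\|\nabla y\|^2_{L^2_x\Xc}$. On functions of vertical mean zero, $\Ab$ is the Dirichlet operator $-\mu\div_h\nabla$. On functions independent of $\zeta$, it is the corresponding Stokes operator with constraint $\div_hy=0$. Define $\Bb_k:\Vb\to\Hb$, $\Bb_k':\Hb\to\Vb'$ and $\Cb:\Vb\to\Vb'$ by
\[
\Bb_ky=P(\phi_k^H\cdot\nabla y),\qquad
\langle\Bb_k'y,y'\rangle=\sum_{j=1}^2(\phi_k^jy,\partial_jy')_{L^2_x\Xc},\qquad
\Cb=\frac\theta2\sum_k\Bb_k'\Bb_k .
\]

The letter $N$ always ranges over $1,2,4,\dots$ Let $S_{\le N}$ be the spectral projection of $\Ab$ on $[0,N^2]$, and put $S_1=S_{\le1}$ and $S_N=S_{\le N}-S_{\le N/2}$ for $N>1$. We define the spaces $E^s_p$ and $\mathsf B^s_p$ by
\[
\|y\|_{E^s_p}=\big\|\,N^s\|S_Ny\|_\Hb\big\|_{\ell^p_N},\qquad \mathsf B^s_p=(L^2_x\Xc,H^1_x\Xc)_{s,p}.
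\]
The spaces $E^j_2$ with $j=-1,0,1,2$ are $\Vb'$, $\Hb$, $\Vb$, $D(\Ab)$, and $E^{j+s}_p=(E^j_2,E_2^{j+1})_{s,p}$ for $0<s<1$.

\begin{lemma}
\label{lem:spaces}
Let $2\le p\le3$ and $0<s<1$.
\begin{enumerate}
\item[(i)] $D(\Ab)\subset H^2_x\Xc$. In particular, $\|y\|_{H^j_x\Xc}\lesssim N^j\|y\|_\Hb$ for $y\in S_{\le N}\Hb$ and $j\le2$.
\item[(ii)] $E^s_p\subset\mathsf B^s_p$, and $\mathsf B^s_p\subset L^r_x\Xc$ if $s=1-2/r$ and $p\le r$. The maps $\nabla:E^{1+s}_p\to\mathsf B^s_p$ and $\Bb_k':E^s_p\to E^{s-1}_p$ are bounded, the latter with norm $O(c_k)$.
\item[(iii)] If $s<1/2$, then $P:\mathsf B^s_p\to E^s_p$ is bounded. Hence $\Bb_k:E_p^{1+s}\to E^s_p$ has norm $O(c_k)$.
\item[(iv)] If $v\in V_1$ and $\psi\in C^2(\overline\Mc)$ vanishes on $\Gamma_i$, then $\|\psi\partial_\zeta v\|_{H^j_x\Xc}\lesssim\|\psi\|_{C^2}\|v\|_{H^j}$ for $j=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the part of mean zero, (i) is scalar elliptic regularity. The mean $\bar y$ solves a standard Stokes system with right-hand side in $L^2$ and divergence $-\bar y\cdot\nabla\log h\in H^1$, so $\bar y\in H^2$ by \cite[Chapter I, \S2]{Te}. Part (ii) follows by interpolation and the Besov embedding in dimension two.

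For (iii), recall that $[L^2,H^1_0]_s=H^s$ if $s<1/2$ \cite{LM}. The interpolation space of order $s$ between the solenoidal subspaces of $L^2$ and $H^1_0$ is the solenoidal subspace of $[L^2,H^1_0]_s$ \cite{FM}. We apply the latter fact to $h\bar y$. The projection $P$ is bounded on $H^1_x\Xc$ by regularity for the Neumann problem. This proves (iii) for $p=2$, and reiteration gives the other $p$. Finally, (iv) follows from $\langle\psi\partial_\zeta v,\chi\rangle=-\int_0^1v\,\partial_\zeta(\psi\chi)\,d\zeta$.
\end{proof}

We measure the size of $v$ near the bottom by
\[
r_N(v)=\Big\|\int_0^{1/N}|v|\,d\zeta\Big\|_{L^2_x},\qquad \Rc^s_p(v)=\|N^sr_N(v)\|_{\ell^p_N},\qquad \nn{v}_{s,p}=\|v\|_{E^s_p}+\Rc^s_p(v).
\]
For $m\ge2$, H\"older's inequality gives $r_N(v)^m\lesssim N^{1-m}\int_{\{\zeta<1/N\}}|v|^m$. Therefore
\begin{equation}
\label{eq:rN}
r_N(v)\lesssim N^{1/m-1}\|v\|_m,\qquad \Rc_m^{1+1/m}(v)^m\lesssim\int_\Mc|v|^m\zeta^{-2}.
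\end{equation}
For $v\in V_1$, Hardy's inequality now yields $r_N(v)\lesssim\min\{N^{-1/2}\|v\|_2,N^{-3/2}\|v\|_{H^1}\}$. Thus $\Rc_p^{1+s}(v)\lesssim\|v\|_2^{1/2-s}\|v\|_{H^1}^{1/2+s}$ for $0<s<1/2$, and
\begin{equation}
\label{eq:R.energy}
\|\Rc^{1+s}_p(v)\|_{L^p(0,t)}\lesssim\|v\|_{\Ec(t)}\qquad\text{if }1+s-2/p\le1/2 .
\end{equation}

\subsection{Stochastic preliminaries}

We fix a stochastic basis $(\Omega,\Fc,(\Fc_t),\Pb)$ satisfying the usual conditions, independent Wiener processes $W^k$ on it, and a time horizon $t_*$. Implicit constants may depend on $t_*$, the basin, the data in (A1)--(A4) and the exponents. They never depend on $N$, $k$ or the approximation parameter $\varepsilon$. A norm in time with no interval indicated is taken over $(0,t)$ and regarded as a process in $t$.

For non-negative, non-decreasing adapted processes we write $X\preceq X'$ if
\[
\Eb X(\tau)^2\le C\,\Eb X'(\tau)^2\qquad\text{for all stopping times }\tau\le t_* .
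\]
We say that the relation holds up to $\tau_0$ if this is true for all $\tau\le\tau_0$.

Suppose that $X'$ is finite and continuous, and that $\Eb X(\tau)^m\le C\Eb X'(\tau)^m$ for some $m\ge2$ and all $\tau$, also after conditioning on events of $\Fc_0$. Stopping when $X'$ exceeds $\lambda$ gives Lenglart's inequality \cite{Le},
\[
\Pb(X(\tau)>\lambda)\le\Pb(X'(\tau)>\lambda)+C\lambda^{-m}\Eb(X'(\tau)\wedge\lambda)^m .
\]
Hence $X$ is a.s.\ finite and $X\preceq X'$; for $m>2$ one integrates against $\lambda\,d\lambda$. Conditioning on an event of $\Fc_0$ preserves the Wiener processes, so all our estimates hold after such conditioning. We use these facts without further comment.

\subsection{Definition of solutions}

The abstract form of the problem is
\begin{equation}
\label{eq:abstract}
dU+\big[AU+n(v,U,\cdot)\big]dt=L(U)\,dt+\sum_k\big[B_kU+P\sigma_k(U)\big]dW^k,\qquad U(0)=U_0.
\end{equation}
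For $\theta=0$ this is the It\^o system \eqref{eq:pe.v}--\eqref{eq:bc}. Suppose that the physical fields $\phi_k$ are divergence-free, so that $B_k$ is skew-symmetric, and that for each $k$ at most one of $\phi_k,\sigma_k$ is non-zero. Then \eqref{eq:abstract} with $\theta=1$ is the It\^o form of the system with Stratonovich transport noise $\sum_kB_kU\circ dW^k$.

\begin{definition}
\label{def:solution}
A \emph{global pathwise solution} is a progressively measurable process $U=(v,T)$ such that almost surely, for all $t>0$,
\begin{gather*}
U\in C([0,t];H)\cap L^2(0,t;V)\cap L^\infty(0,t;L^6)\cap L^{12}(0,t;L^{12}_xL^6_\zeta),\\
\omega(v)U\in L^2(0,t;L^2),
\end{gather*}
and the time-integrated form of \eqref{eq:abstract} holds in $V'$.
\end{definition}

The condition on $\omega(v)U$ places the nonlinear term in $L^2(0,t;V')$. Paths in $C([0,t];V)\cap L^2(0,t;H^2)$ have all the listed properties. Our phase space is
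\[
\Yc=\{U=(v,T)\in H:\ \|U\|_\Yc=\|U\|_6+\|v\|_{E^{2/3}_3}<\infty\},
\]
and $V$ embeds continuously in $\Yc$.

\subsection{Main results and an example}

\begin{theorem}
\label{thm:main}
Assume {\rm(A1)--(A4)}. Let $U_0$ be an $\Fc_0$-measurable random variable with values in $V$, or more generally in $\Yc$. Then \eqref{eq:abstract} has a global pathwise solution $U$, unique up to indistinguishability. Almost surely, $\sup_{[0,t]}\|U\|_\Yc<\infty$ for all $t>0$.

Moreover, suppose that $U_0^n\to U_0$ in $H$ in probability and that $\|U^n_0\|_\Yc$ is bounded in probability. Then the corresponding solutions converge to $U$ in $C([0,t];H)\cap L^2(0,t;V)$ in probability, for all $t>0$.
\end{theorem}

The next statement explains why Theorem \ref{thm:main} is not formulated for solutions that are strong in the PDE sense, as in \cite{DGT,BS}.

\begin{proposition}
\label{prop:no.strong}
Let $\sigma=0$. Suppose that up to a bounded stopping time $\tau$ the velocity of a solution lies in $C([0,\tau];V_1)\cap L^2(0,\tau;H^2)$ and its drift lies in $L^2(0,\tau;H_1)$. Then $Q(\phi_k\cdot\nabla_3v_0)=0$ for all $k$, almost surely on $\{\tau>0\}$. If $\partial_\zeta\phi_k^H\not\equiv0$ for some $k$, this confines $v_0$ to a proper closed subspace of $V_1$.
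\end{proposition}

Both results are proved in Section \ref{sec:proofs}.

\begin{example}
In physical coordinates let $\phi_k=\operatorname{curl}\psi_k$, where the fields $\psi_k$ vanish on $\partial\Mc$ and $\sum_k\|\psi_k\|_{C^3}^2<\infty$. Theorem \ref{thm:main} applies to the resulting Stratonovich noise, however large this sum is. One may add an independent noise $\sigma_k(U)=\alpha_kU+\chi_k$ with $\sum_k(\alpha_k^2+\|\chi_k\|^2_{H^1})<\infty$. If the $\psi_k$ vanish to second order, the unresolved velocity satisfies the no-slip condition itself. The horizontal part of such a non-zero field necessarily depends on depth.
\end{example}

\section{Regularity of vertical averages}
\label{sec:averages}

In this section $v$ is a progressively measurable process with paths in $C([0,t_*];H_1)\cap L^2(0,t_*;V_1)$ that solves
\begin{equation}
\label{eq:linear.v}
dv+Av\,dt=\Gc\,dt+\sum_k(B_kv+P\varsigma_k)\,dW^k\qquad\text{in }V_1'.
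\end{equation}
The progressively measurable processes $\Gc$ and $\varsigma$ have paths in $L^2(0,t_*;V_1')$ and in $C([0,t_*];\ell^2(L^2))\cap L^2(0,t_*;\ell^2(H^1))$, respectively.

\subsection{Test functions adapted to the bottom}

To estimate $v$ in $\Hb$ one would test \eqref{eq:linear.v} with $\Lambda\varphi$, $\varphi\in\Vb$, but this function does not vanish on $\Gamma_b$. Fix $\vartheta\in C_c^\infty([0,1))$ with $\vartheta(0)=1$ and $\int\vartheta=0$. For $\varphi\in S_{\le N}\Hb$ let
\[
\Phi_N\varphi=\Lambda\varphi-\varphi^\flat,\qquad \varphi^\flat(x,\zeta)=(\Lambda\varphi)(x,0)\,\vartheta(N\zeta).
\]
Then $\Phi_N\varphi$ vanishes on $\Gamma_l\cup\Gamma_b$ and has vertical mean $\bar\varphi$, so $\Phi_N\varphi\in V_1$. Define $v^N,\Gc^N\in S_{\le N}\Hb$ by
\[
(v^N,\varphi)_\Hb=(v,\Phi_N\varphi),\qquad(\Gc^N,\varphi)_\Hb=\langle\Gc,\Phi_N\varphi\rangle,\qquad\varphi\in S_{\le N}\Hb,
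\]
and put
\[
\mathsf f=-\Ab v-\frac\theta2\sum_k\Bb_k'B_kv,\qquad \mathsf g_k=B_kv+P\varsigma_k .
\]

\begin{lemma}
\label{lem:vN}
We have $\|v^N-S_{\le N}v\|_\Hb\lesssim r_N(v)$ and
\begin{equation}
\label{eq:vN}
dv^N=\big[S_{\le N}\mathsf f+\Gc^N+e^N+\tilde e^N\big]dt+\sum_k\big[S_{\le N}\mathsf g_k+e^N_k\big]dW^k,
\end{equation}
where the errors take values in $S_{\le N}\Hb$ and satisfy
\[
\|e^N\|_\Hb\lesssim N^2r_N(v),\qquad\|\tilde e^N\|_\Hb\lesssim\|v\|_{H^1},\qquad\|e_k^N\|_\Hb\lesssim c_kNr_N(v)+N^{-1/2}\|\varsigma_k\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in S_{\le N}\Hb$ have norm one. The corrector $\varphi^\flat$ is supported in $\{\zeta<1/N\}$, and $\|\nabla_3^j\varphi^\flat\|_{L^2_xL^\infty_\zeta}\lesssim N^j$ for $j\le2$. Since $(v,\Lambda\varphi)=(v,\varphi)_\Hb$, the first claim follows. Now test \eqref{eq:linear.v} with $\Phi_N\varphi$.

We start with the terms containing $\varphi^\flat$. This function vanishes near $\Gamma_i$ and $v$ vanishes on the rest of the boundary, so derivatives can be moved from $v$ to $\varphi^\flat$. Thus $|(\mathsf a_\theta\nabla_3v,\nabla_3\varphi^\flat)|\lesssim N^2r_N(v)$. The other term in the second expression of \eqref{eq:stress} contributes $O(\|v\|_{H^1})$, because $Q(\phi_k\cdot\nabla_3v)$ is independent of $\zeta$ and $\|\nabla_3\varphi^\flat\|_{L^2_xL^1_\zeta}\lesssim1$. As $\varphi^\flat$ has vertical mean zero, $(\mathsf g_k,\varphi^\flat)=(\phi_k\cdot\nabla_3v+\varsigma_k,\varphi^\flat)$. One integration by parts gives the bound on $e^N_k$.

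For $(\mathsf S,\nabla_3\Lambda\varphi)$ we use the first expression in \eqref{eq:stress}. The terms containing $\partial_\zeta\Lambda\varphi$ are $O(\|v\|_{H^1})$. So are the terms $(\mathsf a^{j3}\partial_\zeta v,\partial_j\varphi)_{L^2_x\Xc}$, $j=1,2$, by Lemma \ref{lem:spaces}(iv) and integration by parts in $x_j$. The remaining terms add up to $-\langle\mathsf f,\varphi\rangle$.
\end{proof}

\begin{proposition}
\label{prop:averages}
Let $2\le p\le3$, $0<s<1/2$ and $\gamma=1+s-2/p$. Suppose that $\|S_N\Gc^N\|_\Hb\le f_N+f_N'$ with progressively measurable $f_N,f_N'\ge0$, and put
\[
\mathcal N=\big\|\,N^{s-1}\|f_N\|_{L^p_t}+N^{\gamma-1}\|f_N'\|_{L^2_t}\big\|_{\ell^p_N}.
\]
Assume that the right-hand side of \eqref{eq:Sigma} is a.s.\ finite. Then there is an a.s.\ finite, non-decreasing adapted process $\Sigma$ such that
\[
\|v(t)\|_{E^\gamma_p}\le\Sigma(t)+C\Rc_p^\gamma(v(t)),\qquad\|v\|_{L^p(0,t;E^{1+s}_p)}\le\Sigma(t)
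\]
for all $t\le t_*$, and
\begin{equation}
\label{eq:Sigma}
\Sigma\preceq\nn{v(0)}_{\gamma,p}+\|v\|_\Ec+\|\varsigma\|_\Ec+\|\Rc_p^{1+s}(v)\|_{L^p_t}+\mathcal N .
\end{equation}
\end{proposition}

\begin{proof}
Denote the right-hand side of \eqref{eq:Sigma} by $X$. We can write $\mathsf f=-\Ab v-\Cb v+\tilde f$ and $\mathsf g_k=\Bb_kv+\tilde g_k$, where
\[
\tilde f=-\frac\theta2\sum_k\Bb_k'P(\phi_k^3\partial_\zeta v),\qquad\tilde g_k=P(\phi_k^3\partial_\zeta v+\varsigma_k).
\]
Since $sp\le2$, Lemma \ref{lem:spaces} and interpolation give
\[
\|\tilde f\|_{L^p_tE_p^{s-1}}+\|\tilde g\|_{L^p_t\ell^2(E^s_p)}\lesssim\|v\|_\Ec+\|\varsigma\|_\Ec.
\]
Let $y$ be the variational solution, in the triple $\Vb\subset\Hb\subset\Vb'$, of
\[
dy+\Ab y\,dt=(-\Cb v+\tilde f)\,dt+\sum_k\mathsf g_k\,dW^k,\qquad y(0)=0.
\]
Put $\xi=v-y$ and $\xi_N=S_N(v^N-y)$. By Lemma \ref{lem:vN}, $\|S_N\xi-\xi_N\|_\Hb\lesssim r_N(v)$ and
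\[
d\xi_N+\Ab\xi_N\,dt=S_N\big[\Gc^N+e^N+\tilde e^N+\Ab(v^N-S_{\le N}v)\big]dt+\sum_kS_Ne^N_k\,dW^k .
\]
The drift on the right has norm at most $(f_N+CN^2r_N(v))+(f_N'+C\|v\|_{H^1})$. Apply Lemma \ref{lem:block} with this splitting and sum over $N$. The terms with $\|v\|_{H^1}$ and $\varsigma$ are summable because $\gamma<1$ and $s<1/2$. We obtain
\[
\Sigma_1:=\big\|N^\gamma\sup_{[0,t]}\|\xi_N\|_\Hb\big\|_{\ell^p_N}+\|\xi\|_{L^p_tE^{1+s}_p}\preceq X .
\]
Substituting $v=y+\xi$ in the equation for $y$, we see that $y$ solves \eqref{eq:smr} with $f=-\Cb\xi+\tilde f$ and $g_k=\Bb_k\xi+\tilde g_k$. Proposition \ref{prop:smr} and Lemma \ref{lem:spaces} yield
\[
\Sigma_2:=\sup_{[0,t]}\|y\|_{E^\gamma_p}+\|y\|_{L^p_tE_p^{1+s}}\preceq X .
\]
Take $\Sigma=\Sigma_1+\Sigma_2$.
\end{proof}

\subsection{Estimates of the nonlinear term}

Since $\|\Phi_N\varphi\|_{L^2_xL^\infty_\zeta}\lesssim\|\varphi\|_\Hb$, the lower order terms satisfy
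\begin{equation}
\label{eq:l1}
\|L(U)^N\|_\Hb\lesssim\mathsf l_1:=\|F_U\|_2+\|F_\Gamma\|_{L^2(\Gamma_i)}+\|U\|_{H^1}.
\end{equation}
In the next lemma $\|\cdot\|_{m,2}$ denotes the norm of $L^m_xL^2_\zeta$.

\begin{lemma}
\label{lem:nonlinear}
Let $b$ be admissible, let $v\in V_1$ with $|\ub(b)|v\in L^2$, and let $\Gc=n(b,v,\cdot)$.
\begin{enumerate}
\item[(i)] For $q\in\{3,6\}$ and $\mathsf n_q=\|b\|_q\|v\|_{H^1}+\|b\|_{H^1}\|v\|_q$,
\[
\sup_NN^{-2/q}\|\Gc^N\|_\Hb+\big\|N^{-2/q}\|S_N\Gc^N\|_\Hb\big\|_{\ell^2_N}\lesssim\mathsf n_q .
\]
\item[(ii)] We have
\[
\|\Gc^N\|_\Hb\lesssim N^{1/3}\|b\|_{6,2}\|v\|_{H^1}+\min\big\{N\|b\|_{6,2}\|v\|_{3,2},\ N^{1/3}\|b\|_{H^1}\|v\|_{6,2}\big\}.
\]
The same bound holds with $b$ and $v$ interchanged on the right-hand side.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in S_{\le N}\Hb$ have norm one and let $\Phi=\Phi_N\varphi$. Then
\begin{equation}
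\label{eq:n.split}
n(b,v,\Phi)=(\div_h(b\otimes v),\Phi)-(\omega(b)v,\partial_\zeta\Phi).
\end{equation}

(i) Let $1/q^*=1/2+1/q$ and let $r$ be the conjugate exponent of $q^*$, so that $E_2^{2/q}\subset L^r_x\Xc$. By \eqref{eq:omega}, the functions $\div_h(b\otimes v)$ and $\omega(b)v/\zeta$ are $O(\mathsf n_q)$ in $L^{q^*}(\Mc)$, and $\omega(b)v$ is $O(\mathsf n_q)$ in $L^{q^*}_xL^2_\zeta$. The contribution of $\Lambda\varphi$ to \eqref{eq:n.split} is therefore the pairing of $\varphi$ with an element of $L^{q^*}_x\Xc$ that does not depend on $N$. By duality, this functional has norm $O(\mathsf n_q)$ in $E_2^{-2/q}$. The contribution of $\varphi^\flat$ is at most
\[
C\mathsf n_q\big(\|\varphi^\flat\|_r+\|\zeta\partial_\zeta\varphi^\flat\|_r\big)\lesssim N^{2/q-1/r}\mathsf n_q .
\]
Both bounds in (i) follow.

(ii) For a.e.\ $x$ we have $\|\Phi\|_{L^\infty_\zeta}+\|\zeta^{1/2}\partial_\zeta\Phi\|_{L^2_\zeta}\lesssim\|\varphi(x)\|_\Xc$, and the same holds for $\nabla\Phi$ and $\nabla\varphi$. Also $\|\varphi\|_{L^3_x\Xc}\lesssim N^{1/3}$ and $\|\nabla\varphi\|_{L^2_x\Xc}\lesssim N$. So the first term in \eqref{eq:n.split} is bounded by
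\[
CN^{1/3}\big(\|b\|_{6,2}\|v\|_{H^1}+\|b\|_{H^1}\|v\|_{6,2}\big).
\]
After integration by parts it is also bounded by $CN\|b\|_{6,2}\|v\|_{3,2}$ and by $CN\|b\|_{3,2}\|v\|_{6,2}$.

For the second term we use $|\int_0^\zeta f|\le\zeta^{1/2}\|f\|_{L^2_\zeta}$. A direct estimate gives the bound $CN^{1/3}\|b\|_{H^1}\|v\|_{6,2}$. Writing $(\omega(b)v,\partial_\zeta\Phi)=(\int_0^\zeta b,\nabla(v\cdot\partial_\zeta\Phi))$ gives instead the bound $C\|b\|_{6,2}(N^{1/3}\|v\|_{H^1}+N\|v\|_{3,2})$. These estimates imply both versions of (ii).
\end{proof}

\section{Existence and uniqueness of global solutions}
\label{sec:global}

\subsection{Approximation scheme}

For $\varepsilon\in(0,1]$ let $J_\varepsilon=e^{-\varepsilon\Ab}e^{\varepsilon\partial_\zeta^2}$, where $\partial^2_\zeta$ carries Neumann conditions, and let $J_0=I$. The two factors commute, and $J_\varepsilon$ is a contraction on $H_1$ and on each $E^s_p$. For $v\in V_1$ the field $b=J_\varepsilon v$ is admissible, and
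\begin{gather}
\label{eq:J1}
\|b\|_{H^1}\lesssim\|v\|_{H^1},\qquad\|b-v\|_2\lesssim\varepsilon^{1/2}\|v\|_{H^1},\qquad\|b\|_q\lesssim\|v\|_q+\|v\|_{E_p^{1-2/q}},\\
\label{eq:J2}
\|b\|_{H^1}+\|\ub(b)\|_6\le C_\varepsilon\|v\|_2\qquad(\varepsilon>0),
\end{gather}
where $2\le p\le3\le q\le6$. For the $L^q$ bound, note that $J_\varepsilon$ acts on $v-\bar v$ by scalar heat semigroups, which are $L^q$ contractions, and apply Lemma \ref{lem:spaces}(ii) to $J_\varepsilon\bar v$. We consider
\begin{equation}
\label{eq:approx}
dU+\big[AU+n(J_\varepsilon v,U,\cdot)\big]dt=L(U)\,dt+\sum_k\big[B_kU+P\sigma_k(U)\big]dW^k,\qquad U(0)=U_0 .
\end{equation}

By (A2), $2\langle AU,U\rangle-\sum_k\|B_kU\|_2^2\ge\kappa(\mathsf a\nabla_3U,\nabla_3U)$. For $\varepsilon>0$, the bilinear term vanishes when tested with $U$, and its $V'$ norm is at most $C_\varepsilon\|v\|_2\|U\|_3$. It is thus bounded from $[H,V]_{1/2}\times[H,V]_{1/2}$ to $V'$. By \cite[Theorem 3.4]{AV1}, a strictly coercive equation with such a bilinear term and Lipschitz lower order terms has a unique global solution with paths in $C([0,t_*];H)\cap L^2(0,t_*;V)$. We denote it by $U^\varepsilon$. Tangency gives $|(B_kU,U)|\lesssim c_k\|U\|_2^2$. It\^o's formula, the Burkholder--Davis--Gundy inequality and Gronwall's lemma then give
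\begin{equation}
\label{eq:energy}
\Eb\|U^\varepsilon\|^2_{\Ec(t_*)}\lesssim1+\Eb\|U_0\|_2^2 .
\end{equation}

\subsection{The corrected baroclinic mode}

In this subsection and the next, $U=U^\varepsilon$ and $b=J_\varepsilon v$ with $\varepsilon>0$, and $\|U_0\|_\Yc\le R_0$. The velocity solves \eqref{eq:linear.v} with $\Gc=L(U)-n(b,v,\cdot)$ and $\varsigma=\sigma^v(U)$. We use the exponents
\begin{equation}
\label{eq:exponents}
q\in\{3,6\},\qquad p=\frac{4q}{q+2},\qquad s=1-\frac2p,\qquad\gamma=1+s-\frac2p=1-\frac2q .
\end{equation}
Thus $(p,s,\gamma)=(\frac{12}5,\frac16,\frac13)$ for $q=3$, and $(p,s,\gamma)=(3,\frac13,\frac23)$ for $q=6$.

Fix $\chi_0\in C_c^\infty(0,1)$ with $\int\chi_0=1$. Fix also a smooth partition of unity $(\rho_N)$ on $(0,1]$ with $\operatorname{supp}\rho_N\subset[\frac1{2N},\frac2N]$ and $|\rho_N'|\lesssim N$. We define
\[
Y=\sum_N\rho_N(\zeta)\,\langle v-v^N,\chi_0\rangle,\qquad\vt=v-Y .
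\]

\begin{lemma}
\label{lem:Y}
Both $Y'=Y$ and $Y'=\zeta\partial_\zeta Y$ satisfy
\begin{align*}
\|Y'\|_{L^\infty_\zeta L^2_x}&\lesssim\|v\|_2,&\big\||\nabla Y'|+|Y'|/\zeta\big\|_{L^\infty_\zeta L^2_x}&\lesssim\|v\|_{H^1},\\
\|Y'\|_{L^\infty_\zeta L^q_x}&\lesssim\nn v_{\gamma,p},&\big\||\nabla Y'|+|Y'|/\zeta\big\|_{L^\infty_\zeta L^p_x}&\lesssim\nn v_{1+s,p}.
\end{align*}
In particular, the components of $\vt$ have paths in $C([0,t_*];L^2)\cap L^2(0,t_*;H^1_\Gamma)$.
\end{lemma}

\begin{proof}
At height $\zeta$ only boundedly many terms contribute, and they have $N\simeq1/\zeta$. For each of the spaces $E^\lambda_m=E^0_2,E^1_2,E^\gamma_p,E^s_p,E_p^{1+s}$, Lemma \ref{lem:vN} gives
\[
\|v-v^N\|_{E^\lambda_m}\lesssim\|(I-S_{\le N})v\|_{E^\lambda_m}+N^\lambda r_N(v).
\]
The right-hand side is at most $N^{-1}\nn v_{\lambda+1,m}$, and also at most $\nn v_{\lambda,m}$. Now use Lemma \ref{lem:spaces}(ii) and the bounds $\nn v_{0,2}\lesssim\|v\|_2$ and $\nn v_{1,2}\lesssim\|v\|_{H^1}$.
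\end{proof}

In addition to $\mathsf n_q$ and $\mathsf l_1$, we set
\[
\mathsf m_q=\|b\|_q\|v\|_2^{1-2/p}\|v\|_{H^1}^{2/p},\qquad
\mathsf l_2=\|F_\Gamma\|_{L^3(\Gamma_i)}+(1+\|U\|_2)^{1/3}(1+\|U\|_{H^1})^{2/3}.
\]
We will show that the components of $\vt$ solve scalar equations of the form
\begin{equation}
\label{eq:scalar}
\begin{aligned}
d(u,\Psi)&+\big[(\mathsf a_\theta\nabla_3u,\nabla_3\Psi)+n(b,u,\Psi)\big]dt=\sum_k(\phi_k\cdot\nabla_3u+G_k,\Psi)\,dW^k\\
&+\big[(f_1+f_2+\zeta^{-2/q}f_3,\Psi)+(F_1,\nabla_3\Psi)+(F_2,\Psi/\zeta)\big]dt .
\end{aligned}
\end{equation}
With $1/q^*=1/2+1/q$ and $\Zc=L^q_\zeta L^p_x$, the sources are measured at each time by
\begin{equation}
\label{eq:sources}
\mathsf s_1=\|f_1\|_2+\|f_2\|_{L^q_\zeta L^{q^*}_x}+\|f_3\|_{L^\infty_\zeta L^2_x},\qquad
\mathsf s_2=\|F_1\|_\Zc+\|F_2\|_\Zc+\|G\|_{\ell^2(\Zc)}.
\end{equation}

\begin{proposition}
\label{prop:baroclinic}
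Suppose that $\nn v_{1+s,p}\in L^p(0,t_*)$ almost surely. Then each component of $\vt$ satisfies \eqref{eq:scalar} for all $\Psi\in H^1_\Gamma$, with
\[
\mathsf s_1\lesssim\mathsf n_q+\mathsf l_1,\qquad\mathsf s_2\lesssim\mathsf m_q+\nn v_{1+s,p}+\mathsf l_2 .
\]
\end{proposition}

\begin{proof}
Put $\mathsf d=\nn v_{1+s,p}+\mathsf l_2$. Lemma \ref{lem:spaces} gives $\|\phi_k\cdot\nabla_3v\|_{\mathsf B^s_p}\lesssim c_k\mathsf d$ and $\|\varsigma\|_{\ell^2(\mathsf B^s_p)}\lesssim\mathsf d$. Together with \eqref{eq:GN}, this yields
\begin{equation}
\label{eq:d}
\begin{gathered}
\|\phi_k\cdot\nabla_3v\|_{L^p_x\Xc}+\|Q(\phi_k\cdot\nabla_3v)\|_{L^p_x}\lesssim c_k\mathsf d,\\
\|\nabla v\|_{L^p_x\Xc}+\|v\|_\Zc+\|\varsigma\|_{\ell^2(\Zc)}+\|\mathsf f\|_{E^{s-1}_p}+\|\mathsf g\|_{\ell^2(E^s_p)}\lesssim\mathsf d .
\end{gathered}
\end{equation}
By density it is enough to consider $\Psi\in(H^1_\Gamma)^2$ vanishing near $\Gamma_b$. Then
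\[
(\vt,\Psi)=(v,\Psi-\chi_0\bar\Psi)+\sum_N\big(\rho_N\langle v^N,\chi_0\rangle,\Psi\big),
\]
and the sum is finite. The function $\Phi=\Psi-\chi_0\bar\Psi$ has vertical mean zero, so it lies in $V_1$ and
\[
d(v,\Phi)=\big[\langle L(U),\Phi\rangle-(\mathsf S,\nabla_3\Phi)-n(b,v,\Phi)\big]dt+\sum_k(\phi_k\cdot\nabla_3v+\varsigma_k,\Phi)\,dW^k .
\]
Each expression on the right makes sense for $\Psi$ and $\chi_0\bar\Psi$ separately. This leaves three groups of terms.

\emph{Terms with $\Psi$.} Insert $v=\vt+Y$ in $\mathsf a_\theta\nabla_3v$, in $n(b,v,\Psi)$ and in the transport noise. The parts with $\vt$ are the principal terms of \eqref{eq:scalar}. We put $\mathsf a_\theta\nabla_3Y$ and the last sum in \eqref{eq:stress} into $F_1$, and $\phi_k\cdot\nabla_3Y+\varsigma_k$ into $G_k$. By Lemma \ref{lem:Y} and \eqref{eq:d}, they contribute $O(\mathsf d)$ to $\mathsf s_2$. The surface integral equals
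\begin{equation}
\label{eq:surface}
\int_\Mc h^{-1}\partial_\zeta\big[\zeta(F_\Gamma-\alpha U)\cdot\Psi\big].
\end{equation}
Hence $L(U)$ contributes $O(\mathsf l_1)$ to $f_1$ and $O(\mathsf l_2)$ to $F_1$.

For the transport of $Y$, let $b^\circ=\zeta^{-1}\int_0^\zeta b$ and $Y'=\zeta\partial_\zeta Y$. Then $\omega(b)\partial_\zeta Y=-(\div_hb^\circ)Y'$, so
\[
n(b,Y,\Psi)=(b\cdot\nabla Y+b^\circ\cdot\nabla Y',\Psi)+(Y',b^\circ\cdot\nabla\Psi).
\]
Hardy's inequality gives $\|b^\circ\|_q\lesssim\|b\|_q$. By the first line of Lemma \ref{lem:Y}, the first term is of type $f_2$ with norm $O(\mathsf n_q)$. The second term is of type $F_1$. With $1/m=1/p-1/q=1/2-1/p$, its norm is at most $\|b^\circ\|_q\|Y'\|_{L^\infty_\zeta L^m_x}$. This is $O(\mathsf m_q)$, by the same line of Lemma \ref{lem:Y} and the Gagliardo--Nirenberg inequality.

\emph{Terms with $\chi_0\bar\Psi$.} These give sources independent of $\zeta$. Split $\mathsf S=(\mathsf S^H,\mathsf S^3)$ according to the derivative that falls on the test function. The term $\int\chi_0'\mathsf S^3\,d\zeta$ and the contribution of $L(U)$ go into $f_1$ and are $O(\mathsf l_1)$. The term $\int\chi_0\mathsf S^H\,d\zeta$ goes into $F_1$. It is $O(\mathsf d)$ in $L^p_x$ by \eqref{eq:d}: horizontal derivatives of $v$ are paired with $\chi_0\mathsf a_\theta\in L^\infty_xH^1_\delta$, and vertical derivatives are integrated by parts. The noise $\langle\phi_k\cdot\nabla_3v+\varsigma_k,\chi_0\rangle$ contributes $O(\mathsf d)$ to $G$. The nonlinear term $\int[\chi_0\div_h(b\otimes v)-\chi_0'\omega(b)v]\,d\zeta$ is $O(\mathsf n_q)$ in $L_x^{q^*}$ and goes into $f_2$.

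\emph{Terms with $v^N$.} We use \eqref{eq:vN}, the embedding $E^s_p\subset L^p_x\Xc$, and the fact that $N\simeq1/\zeta$ on the support of $\rho_N$. By Lemma \ref{lem:vN} and \eqref{eq:d},
\[
\|S_{\le N}\mathsf f+e^N\|_{E^s_p}\lesssim N\mathsf d,\qquad\big\|(S_{\le N}\mathsf g_k+e^N_k)_k\big\|_{\ell^2(E^s_p)}\lesssim\mathsf d .
\]
These terms contribute $O(\mathsf d)$ to $F_2$ and $G$, respectively. The terms $\tilde e^N$ and $L(U)^N$ contribute $O(\mathsf l_1)$ to $f_1$. By Lemma \ref{lem:nonlinear}(i), the nonlinear part of $\Gc^N$ contributes $O(\mathsf n_q)$ to $f_3$.
\end{proof}

\subsection{$L^6$ estimates}

\begin{proposition}
\label{prop:L6}
The random variables
\[
\mathcal K(U^\varepsilon)=\|U^\varepsilon\|_{\Ec(t_*)}+\|U^\varepsilon\|_{L^\infty(0,t_*;\Yc)}+\|U^\varepsilon\|_{L^{12}(0,t_*;L^{12}_xL^6_\zeta)}+\|v^\varepsilon\|_{L^3(0,t_*;E_3^{4/3})}
\]
are bounded in probability, uniformly in $\varepsilon\in(0,1]$ and in the initial data with $\|U_0\|_\Yc\le R_0$.
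\end{proposition}

\begin{proof}
All bounds in probability below are uniform in this sense. We run one argument twice, first with $q=3$ and then with $q=6$.

\emph{Step 1.} Take the exponents \eqref{eq:exponents} and assume that
\begin{equation}
\label{eq:hyp}
\|\Rc_p^{1+s}(v)\|_{L^p(0,t_*)}\quad\text{is bounded in probability.}
\end{equation}
Let $\tau_R\le t_*$ be the first time at which $\|U\|_\Ec+\|\Rc_p^{1+s}(v)\|_{L^p_t}$ reaches $R$, where $R$ is large compared with $R_0$. By \eqref{eq:energy} and \eqref{eq:hyp}, $\Pb(\tau_R<t_*)\to0$ uniformly as $R\to\infty$. In this step constants may depend on $R$. Up to $\tau_R$, the norms $\|\mathsf l_1\|_{L^2_t}$, $\|\mathsf l_2\|_{L^3_t}$ and $\|\varsigma\|_\Ec$ are bounded.

By \eqref{eq:J2}, the process
\[
\Pi=\|\mathsf n_q\|_{L^2_t}+\|\mathsf m_q\|_{L^p_t}
\]
is finite and continuous. Apply Proposition \ref{prop:averages} with $f_N=0$. Since $\gamma-1=-2/q$, Lemma \ref{lem:nonlinear}(i) and \eqref{eq:l1} give $\mathcal N\lesssim\Pi+\|\mathsf l_1\|_{L^2_t}$. Also $\nn{v_0}_{\gamma,p}+\|\vt(0)\|_q\lesssim R_0$, by \eqref{eq:rN} and Lemma \ref{lem:Y}. Hence $\Sigma\preceq1+\Pi$ up to $\tau_R$, and Proposition \ref{prop:baroclinic} applies. Lemma \ref{lem:Lq} then gives
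\begin{equation}
\label{eq:K}
K:=1+\Sigma+\sum_{i=1}^2\big\||\vt_i|^{q/2}\big\|_\Ec^{2/q}\preceq1+\Pi\qquad\text{up to }\tau_R.
\end{equation}

By Lemma \ref{lem:Y}, $\|v\|_q+\nn v_{\gamma,p}\lesssim K+\Rc^\gamma_p(v)$. Since $\gamma<1-1/q$, \eqref{eq:rN} gives $\Rc_p^\gamma(v)\le\lambda\|v\|_q+C_\lambda\|v\|_2$ for every $\lambda>0$. The norm $\|v(t)\|_q$ is finite for a.e.\ $t$, so it can be absorbed. With \eqref{eq:J1} we get
\begin{equation}
\label{eq:K.controls}
\|v(t)\|_q+\nn{v(t)}_{\gamma,p}+\|b(t)\|_q\lesssim K(t)\qquad\text{for a.e. }t\le\tau_R .
\end{equation}
Let $I(t)=\int_0^t\|v\|^2_{H^1}$, so that $I(\tau_R)\le R^2$. From \eqref{eq:K.controls} and $p\le3$ it follows that
\[
\Pi(t)\le\Pi(t')+C\big(I(t)-I(t')\big)^{1/3}K(t),\qquad t'\le t\le\tau_R .
\]
Let $\tau^j$ be the minimum of $\tau_R$, the first time that $I=j\lambda$, and the first time that $\Pi=M$. By \eqref{eq:K},
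\[
\Eb\Pi(\tau^{j+1})^2\le2\Eb\Pi(\tau^j)^2+C\lambda^{2/3}\big(1+\Eb\Pi(\tau^{j+1})^2\big).
\]
Choose $\lambda$ with $C\lambda^{2/3}\le1/2$, iterate $\lceil R^2/\lambda\rceil+1$ times and let $M\to\infty$. This bounds $\Eb\Pi(\tau_R)^2$, and hence $\Eb K(\tau_R)^2$, independently of $\varepsilon$.

The Gagliardo--Nirenberg inequality $\|Y\|_{L^{2q}_x}^{2q}\lesssim\|Y\|_{L^q_x}^{2q-p}\|\nabla Y\|_{L^p_x}^p$ and Lemma \ref{lem:Y} give $\|Y\|_{L^{2q}_tL^\infty_\zeta L^{2q}_x}\lesssim K$. We conclude that, under \eqref{eq:hyp}, the following norms over $(0,t_*)$ are bounded in probability:
\begin{equation}
\label{eq:list}
\big\||\vt_i|^{q/2}\big\|_\Ec,\qquad\|v\|_{L^\infty_t(L^q\cap E^\gamma_p)},\qquad\big\|\nn v_{1+s,p}\big\|_{L^p_t},\qquad\|Y\|_{L^{2q}_tL^\infty_\zeta L^{2q}_x}.
\end{equation}

\emph{Step 2.} For $q=3$, hypothesis \eqref{eq:hyp} follows from \eqref{eq:R.energy} and \eqref{eq:energy}. By \eqref{eq:rN} and the inequalities of Hardy and H\"older,
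\[
\int_0^{t_*}\Rc_3^{4/3}(v)^3\,dt\lesssim\int_0^{t_*}\!\!\int_\Mc\frac{|v|^3}{\zeta^2}\lesssim\sum_i\big\||\vt_i|^{3/2}\big\|^2_{\Ec}+\|Y\|_{L^6_tL^\infty_\zeta L^6_x}\|Y/\zeta\|^2_{L^{12/5}_tL^\infty_\zeta L_x^{12/5}} .
\]
The right-hand side is bounded in probability, by \eqref{eq:list} and Lemma \ref{lem:Y} with $q=3$. This is \eqref{eq:hyp} for $q=6$, so \eqref{eq:list} holds for $q=6$ as well. By \eqref{eq:GN} with $m=4$ and Minkowski's inequality,
\[
\|v\|_{L^{12}_{t,x}L^6_\zeta}\lesssim\sum_i\big\||\vt_i|^3\big\|_\Ec^{1/3}+\|Y\|_{L^{12}_tL^\infty_\zeta L^{12}_x}.
\]
This completes the bounds on $v$.

\emph{Step 3.} By \eqref{eq:surface}, the temperature satisfies \eqref{eq:scalar} for all $\Psi\in H^1$, with $q=6$, $f_3=F_2=0$, $\mathsf s_1\lesssim\mathsf l_1$ and $\mathsf s_2\lesssim\mathsf l_2$. Lemma \ref{lem:Lq} and \eqref{eq:energy} bound $\||T|^3\|_\Ec$ in probability. This norm controls $T$ in $L^\infty_tL^6$ and in $L^{12}_{t,x}L^6_\zeta$.
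\end{proof}

\subsection{Estimates for the difference of two solutions}

We now use Proposition \ref{prop:averages} with
\begin{equation}
\label{eq:exponents2}
p=\tfrac52,\qquad s=\tfrac29,\qquad\gamma=\tfrac{19}{45}<\tfrac12 .
\end{equation}
For these exponents \eqref{eq:R.energy} applies, and $\Rc^\gamma_p(v)\lesssim\|v\|_2$. Put $\|b\|_\Dc=\|b\|_\Ec+\|b\|_{L^p_tE_p^{1+s}}$.

\begin{lemma}
\label{lem:product}
For every admissible time-dependent field $b$ and every $\lambda>0$,
\[
\big\||\ub(b)|\,U\big\|_{L^2_tL^2}\le\|U\|_{L^{12}_{t,x}L^6_\zeta}\big(\lambda\|b\|_\Dc+C_\lambda\|b\|_{L^2_tL^2}\big).
\]
\end{lemma}

\begin{proof}
We have to estimate $\ub(b)$ in $L^{12/5}_{t,x}L^3_\zeta$. The map $f\mapsto\int_0^\zeta f$ is bounded from $\Xc$ to $L^2(0,1)$, since its adjoint maps $L^2$ to $H^1$. Lemma \ref{lem:spaces}(ii) therefore gives $\|\omega(b)\|_{L^{5/2}_xL^2_\zeta}\lesssim\|b\|_{E_{5/2}^{6/5}}$. From $\|\omega\|_{L^3_\zeta}\lesssim\|\omega\|_{L^2_\zeta}^{5/6}\|\partial_\zeta\omega\|_{L^2_\zeta}^{1/6}$ and H\"older's inequality we get
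\[
\|\omega(b)\|_{L^{12/5}_{t,x}L^3_\zeta}\lesssim\|b\|^{5/6}_{L_t^{5/2}E_{5/2}^{6/5}}\|b\|^{1/6}_{L^2_tH^1}.
\]
The horizontal part is bounded by $\|b\|_{L_t^{12/5}L^3}$. Since $6/5<11/9$ and $12/5<4$, interpolation bounds each of the two parts by $\lambda\|b\|_\Dc+C_\lambda\|b\|_{L^2_tL^2}$.
\end{proof}

By a solution of \eqref{eq:approx} with $\varepsilon=0$ we mean a global pathwise solution. If its initial value lies in $\Yc$, then $\|v\|_{\Dc(t_*)}<\infty$ almost surely. This follows from Proposition \ref{prop:averages} with $f_N=0$, because $\|\Gc^N\|_\Hb\lesssim N^{1/3}\mathsf n_6+\mathsf l_1$ and $\mathsf n_6\in L^2(0,t_*)$.

\begin{proposition}
\label{prop:difference}
Let $U$ and $U'$ solve \eqref{eq:approx} with parameters $\varepsilon,\varepsilon'\in[0,1]$ and with initial data bounded in $\Yc$. Let $b=J_\varepsilon v$ and $b'=J_{\varepsilon'}v'$. Let $\tau_R\le t_*$ be the first time at which
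\[
\|U\|_\Ec+\|U\|_{L^\infty_tL^6}+\|b\|_{L^\infty_tL^6}+\|U\|_{L^{12}_{t,x}L^6_\zeta}+\|v\|_\Dc,
\]
or the same quantity for $U'$, exceeds $R$. Then $\hat U=U-U'$ satisfies
\[
\Eb\|\hat U\|^2_{\Ec(\tau_R)}\le C_R\big(\Eb\,\mathsf i^2+\iota^2+\iota^{1/2}\big),\qquad\mathsf i=\|\hat U(0)\|_2+\|\hat v(0)\|_{E^\gamma_p}.
\]
Here $\iota=\iota(R,\varepsilon,\varepsilon')$ is a number that tends to $0$ as $\varepsilon,\varepsilon'\to0$ and vanishes for $\varepsilon=\varepsilon'=0$.
\end{proposition}

\begin{proof}
We work up to $\tau_R$ and let constants depend on $R$. The norms defining $\tau_R$ are left-continuous in $t$, so they are at most $R$ at time $\tau_R$ if $\tau_R>0$. Put $e=(b-v)-(b'-v')$. By \eqref{eq:J1}, $\|e\|_\Dc\lesssim1$ and $\|e\|_{L^2_tL^2}\lesssim(\varepsilon+\varepsilon')^{1/2}$. Lemma \ref{lem:product} gives $\||\ub(e)|U'\|_{L^2_tL^2}\le\iota$ with $\iota$ as in the statement. The difference of the nonlinear terms is
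\begin{equation}
\label{eq:n.difference}
n(b,\hat U,\cdot)+n(\hat v,U',\cdot)+n(e,U',\cdot),
\end{equation}
and each summand lies in $L^2_tV'$ by Lemma \ref{lem:product}. So It\^o's formula applies to $\|\hat U\|_2^2$, and $n(b,\hat U,\hat U)=0$. Arguing as for \eqref{eq:energy}, we get
\begin{equation}
\label{eq:diff.energy}
\|\hat U\|_\Ec\preceq\mathsf i+\iota+\big\||\ub(\hat v)|U'\big\|_{L^2_tL^2}.
\end{equation}

The velocity $\hat v$ solves \eqref{eq:linear.v} with $\|\varsigma\|_\Ec\lesssim\|\hat U\|_\Ec$. We estimate its forcing $\Gc^N$. Apply the two versions of Lemma \ref{lem:nonlinear}(ii) to the first two terms of \eqref{eq:n.difference}. Together with $L(U)-L(U')$, they contribute to $\|\Gc^N\|_\Hb$ at most
\[
CN^{1/3}\|\hat U\|_{H^1}+C\min\{N\mathsf x,N^{1/3}\mathsf y\},
\]
where $\mathsf x=\|\hat v\|_{3,2}$ and $\mathsf y=(\|v\|_{H^1}+\|v'\|_{H^1})\|\hat v\|_{6,2}$. By \eqref{eq:GN}, $\|\mathsf x\|_{L^6_t}+\|\mathsf y\|_{L_t^{6/5}}\lesssim\|\hat v\|_\Ec$. We bound the minimum by a geometric mean and take
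\[
f_N=CN^{23/30}\,\mathsf x^{13/20}\,\mathsf y^{7/20}.
\]
Since $\frac{13}{20}\cdot\frac16+\frac7{20}\cdot\frac56=\frac25$, we have $\|f_N\|_{L_t^{5/2}}\lesssim N^{23/30}\|\hat v\|_\Ec$.

The last term of \eqref{eq:n.difference} contributes $O(N^{1/3})$ in $L^2_t$, by Lemma \ref{lem:nonlinear}(i). It also contributes $O(N\iota)$, because $\|\nabla_3\Phi_N\varphi\|_2\lesssim N\|\varphi\|_\Hb$. Its contribution is therefore $O(N^{1/2}\iota^{1/4})$. We put it into $f_N'$, together with $CN^{1/3}\|\hat U\|_{H^1}$. Now
\[
s-1+\tfrac{23}{30}=-\tfrac1{90}<0,\qquad\gamma-1+\tfrac12<0,
\]
so the sums over $N$ converge and $\mathcal N\lesssim\|\hat U\|_\Ec+\iota^{1/4}$. Proposition \ref{prop:averages} and \eqref{eq:R.energy} yield
\[
\|\hat v\|_\Dc\preceq\mathsf i+\|\hat U\|_\Ec+\iota^{1/4}.
\]
Insert this and Lemma \ref{lem:product} in \eqref{eq:diff.energy}, and choose $\lambda$ small enough to absorb $\|\hat U\|_\Ec$. This gives $\|\hat U\|_\Ec\preceq\mathsf i+\iota+\iota^{1/4}+\|\hat U\|_{L^2_tL^2}$. Gronwall's lemma for $t\mapsto\Eb\|\hat U\|^2_{\Ec(t\wedge\tau_R)}$ completes the proof.
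\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:no.strong}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By conditioning on events of $\Fc_0$ of probability close to one, we may assume that the initial data are bounded in $\Yc$. Uniqueness is Proposition \ref{prop:difference} with $\varepsilon=\varepsilon'=0$, since almost surely $\tau_R=t_*$ for large $R$.

For the approximations, Proposition \ref{prop:L6} and \eqref{eq:J1} show that $\Pb(\tau_R<t_*)\to0$ as $R\to\infty$, uniformly in $\varepsilon,\varepsilon'>0$. By Proposition \ref{prop:difference}, $U^\varepsilon$ is Cauchy in probability in $C([0,t_*];H)\cap L^2(0,t_*;V)$ for every $t_*$. Let $U$ be the limit. By lower semicontinuity, $\mathcal K(U)$ obeys the same bound in probability as $\mathcal K(U^\varepsilon)$. Since $U$ is continuous in $H$, the bound in $\Yc$ holds at every time. Lemma \ref{lem:product} gives $\omega(v)U\in L^2(0,t_*;L^2)$.

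The products $\ub(J_\varepsilon v^\varepsilon)\otimes U^\varepsilon$ converge in probability to $\ub(v)\otimes U$ in $L^1((0,t_*)\times\Mc)$. By Lemma \ref{lem:product} they are bounded in probability in $L^2$. Their integrals against any fixed $L^2$ function therefore converge in probability, which identifies the limit of the nonlinear term. All other terms of \eqref{eq:approx} are continuous in the energy norm. Thus $U$ is a global pathwise solution.

For continuous dependence, interpolation between $H_1$ and $E_3^{2/3}$ shows that the quantity $\mathsf i$ for the pair $U^n_0,U_0$ tends to $0$. The bounds on $\mathcal K(U^n)$ are uniform in $n$, so Proposition \ref{prop:difference} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:no.strong}]
For $\psi\in C_c^\infty(\Mc_0)^2$ let $\Psi_N=N\chi_0(N\zeta)\psi(x)$ and $X_N=(v,\Psi_N)$. Since $v=0$ on $\Gamma_b$,
\[
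|X_N|\lesssim\min\{N^{-1/2}\|v\|_{H^1},N^{-1}\|v\|_{H^2}\}.
\]
The drift of $X_N$ is $O(N^{1/2})$ in $L^2(0,\tau)$. Its noise coefficients $(B_kv,\Psi_N)$ are $O(c_k\|v\|_{H^2})$. They converge to $-(Q(\phi_k\cdot\nabla_3v),\psi)$, because the tangential derivative $\phi_k\cdot\nabla_3v$ has zero trace on $\Gamma_b$. In It\^o's formula for $X_N^2$, every term except the quadratic variation therefore tends to zero in probability. Hence
\[
\sum_k\int_0^\tau\big(Q(\phi_k\cdot\nabla_3v),\psi\big)^2dt=0 .
\]
The first claim follows from the continuity of $v$ in $V_1$.

For the second claim take $v_0=\chi(\zeta)\psi(x)\in V_1$, with $\chi\in C_c^\infty(0,1)$ and $\int\chi=0$. Then $\div_h\overline{\phi_k\cdot\nabla_3v_0}$ is a differential operator in $\psi$ with principal part $\overline{\chi\phi_k^H}\cdot\nabla\div\psi$. If $\partial_\zeta\phi^H_k\not\equiv0$, this operator is non-zero for a suitable $\chi$.
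\end{proof}

\appendix

\section{Linear estimates}

\subsection{The horizontal system}
\label{app:smr}

Throughout this subsection $2\le p\le3$, $0<s<1/2$ and $\gamma=1+s-2/p$. We prove a maximal regularity estimate in real interpolation spaces, in the spirit of \cite{DL}. To allow large noise we use the classical method of tangential differences together with Marchaud's inequality.

\begin{lemma}
\label{lem:block}
Let $\xi$ be an $S_N\Hb$-valued solution of $d\xi+\Ab\xi\,dt=F\,dt+\sum_kg_k\,dW^k$ with $\|F\|_\Hb\le f+f'$, where $f,f'\ge0$. Then for every stopping time $\tau\le t_*$, with all norms in time taken over $(0,\tau)$,
\begin{multline*}
\Eb\Big[N^{\gamma}\sup_{[0,\tau]}\|\xi\|_\Hb+N^{1+s}\|\xi\|_{L^p_t\Hb}\Big]^p\\
\lesssim\Eb\Big[N^\gamma\|\xi(0)\|_\Hb+N^{s-1}\|f\|_{L^p_t}+N^{\gamma-1}\|f'\|_{L^2_t}+N^s\|g\|_{L^p_t\ell^2(\Hb)}\Big]^p .
\end{multline*}
\end{lemma}

\begin{proof}
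On $S_N\Hb$ we have $\Ab\ge cN^2$. Let $X^p=\sup\|\xi\|_\Hb^p+N^2\int\|\xi\|_\Hb^p$. It\^o's formula and the Burkholder--Davis--Gundy inequality give, after localization,
\[
\Eb X^p\lesssim\Eb\Big[\|\xi(0)\|_\Hb^p+\int_0^\tau\|\xi\|_\Hb^{p-1}(f+f')+\|\xi\|_\Hb^{p-2}\|g\|_{\ell^2(\Hb)}^2\,dt\Big].
\]
By H\"older's inequality the integral is at most
\[
X^{p-1}\big(N^{2/p-2}\|f\|_{L^p_t}+N^{-1}\|f'\|_{L^2_t}\big)+X^{p-2}\big(N^{2/p-1}\|g\|_{L^p_t\ell^2(\Hb)}\big)^2.
\]
Apply Young's inequality and multiply by $N^{\gamma p}$.
\end{proof}

\paragraph{The choice of $\delta$.}
In this paragraph constants do not depend on $\delta$. Let $\psi\in C^1[0,1]$ and $f_1,f_2\in\Xc$, and put $\chi_i=\Lambda f_i$. Then
\[
\big|(\psi f_1,f_2)_\Xc-(f_1,\psi f_2)_\Xc\big|=\delta^2\Big|\int_0^1\psi'(\chi_1'\chi_2-\chi_1\chi_2')\Big|\le2\delta\|\psi'\|_\infty\|f_1\|_\Xc\|f_2\|_\Xc .
\]
So multiplication by $\phi_k^j$ is symmetric on $\Xc$ up to $O(\delta c_k)$. It follows that
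\begin{gather*}
\Big|2\langle\Cb y,y\rangle-\theta\sum_k\|\Bb_ky\|_\Hb^2\Big|\le C\delta\|y\|_\Vb^2,\\
|(\Bb_ky,y)_\Hb|\le Cc_k\|y\|_\Hb\big(\|y\|_\Hb+\delta\|y\|_\Vb\big),
\end{gather*}
the second after an integration by parts in $x$. If $\theta=0$, then (A2) and the product rule show that, for each $x$, the map $(\chi_k)_k\mapsto\sum_k\phi_k^H\chi_k$ from $\ell^2(H^1_\delta)$ to $(H^1_\delta)^2$ has norm at most $\sqrt{(2-\kappa)\mu}+C\delta$. By duality, $\sum_k\|\Bb_ky\|_\Hb^2\le(2-\kappa+C\delta)\|y\|_\Vb^2$. For both values of $\theta$ we can therefore fix $\delta$ so small that, for $0\neq y\in\Vb$,
\begin{equation}
\label{eq:coercive}
2\langle(\Ab+\Cb)y,y\rangle-\sum_k\|\Bb_ky\|_\Hb^2-2\sum_k\frac{(\Bb_ky,y)_\Hb^2}{\|y\|_\Hb^2}\ge\frac\kappa2\|y\|_\Vb^2-C\|y\|_\Hb^2 .
\end{equation}

\begin{proposition}
\label{prop:smr}
Let $f$ and $g$ be progressively measurable, with paths in $L^p(0,t_*;E_p^{s-1})$ and $L^p(0,t_*;\ell^2(E^s_p))$. The variational solution of
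\begin{equation}
\label{eq:smr}
dy+(\Ab+\Cb)y\,dt=f\,dt+\sum_k(\Bb_ky+g_k)\,dW^k,\qquad y(0)=0,
\end{equation}
satisfies, for every stopping time $\tau\le t_*$,
\[
\Eb\Big[\sup_{[0,\tau]}\|y\|^p_{E^\gamma_p}+\int_0^\tau\|y\|^p_{E_p^{1+s}}\,dt\Big]\lesssim\Eb\int_0^\tau\|f\|^p_{E_p^{s-1}}+\|g\|^p_{\ell^2(E^s_p)}\,dt .
\]
\end{proposition}

\begin{proof}
Variational solutions exist and are unique by \eqref{eq:coercive}. After cutting off $f$ and $g$ at $\tau$, we may assume that $\tau=t_*$ and that the right-hand side is finite. If all $\phi_k$ vanish, the claim follows by summing Lemma \ref{lem:block} over $N$. The assumptions hold uniformly when $\phi_k$ is replaced by $\lambda\phi_k$, $\lambda\in[0,1]$, and the operators $\Bb:E_p^{1+s}\to\ell^2(E^s_p)$ and $\Cb:E_p^{1+s}\to E_p^{s-1}$ are bounded. By the method of continuity, it suffices to prove the estimate for a solution $y\in L^p(\Omega\times(0,t_*);E_p^{1+s})$.

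\emph{Step 1. A unitary group of tangential shifts.} Let $\mathsf t$ be a smooth vector field on $\overline{\Mc_0}$, tangent to the boundary, with flow $\Xi_\eta$. The Piola transforms
\[
\Uc^0_\eta y=h^{-1}\det(D\Xi_\eta)\,(D\Xi_\eta)^{-1}\,(hy)\circ\Xi_\eta
\]
form a $C_0$-group on both $\Hb$ and $\Vb$. On $\Vb$, its generator $\Tc^0$ is $\mathsf t\cdot\nabla$ plus multiplication by a smooth matrix. Integration by parts gives $2(\Tc^0y,y)_\Hb=-(\mathsf My,y)_\Hb$, where $\mathsf M$ is multiplication by a smooth symmetric matrix followed by $P$. By Lemma \ref{lem:spaces}(iii) and duality, $\mathsf M$ is bounded on $E_2^{\pm1/4}$. Define $\mathsf R$ by
\[
(\mathsf Ry,y')_\Hb=\int_0^\infty(\mathsf M\Ab e^{-t\Ab}y,e^{-t\Ab}y')_\Hb\,dt .
\]
The integrand is bounded by each of
\[
C\|t^{3/8}\Ab^{7/8}e^{-t\Ab}y\|_\Hb\|t^{-3/8}\Ab^{1/8}e^{-t\Ab}y'\|_\Hb\quad\text{and}\quad C\|\Ab e^{-t\Ab}y\|_\Hb\|e^{-t\Ab}y'\|_\Hb .
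\]
By the Cauchy--Schwarz inequality and the spectral theorem, the integral is bounded by $C\|y\|_\Hb\|y'\|_\Hb$ and by $C\|y\|_\Vb\|y'\|_{\Vb'}$. So $\mathsf R$ is bounded on $\Hb$ and on $\Vb$. Integrating $\frac d{dt}(\mathsf Me^{-t\Ab}y,e^{-t\Ab}y')_\Hb$ shows that $\mathsf R+\mathsf R^*=\mathsf M$.

Consequently $\Tc=\Tc^0+\mathsf R$ generates a group $\Uc_\eta$ that is unitary on $\Hb$ and preserves $\Vb$. It extends to $\Vb'$ by duality. By Duhamel's formula,
\begin{equation}
\label{eq:group}
\|\Uc_\eta y-y\circ\Xi_\eta\|_{H^j_x\Xc}\lesssim|\eta|\,\|y\|_{H^j_x\Xc},\qquad j=0,1,\quad|\eta|\le2 .
\end{equation}
Each of $\Ab$, $\Bb_k$, $\Bb_k'$ is given by a bilinear form whose coefficients are $C^1$ functions of $x$ with values in the bounded operators on $\Xc$. Such a form changes by $O(\eta)$ when both arguments are composed with $\Xi_\eta$. Hence \eqref{eq:group} and unitarity give
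\begin{equation}
\label{eq:commutator}
\|[\Uc_\eta,\Ab+\Cb]\|_{\Vb\to\Vb'}\lesssim|\eta|,\qquad\|[\Uc_\eta,\Bb_k]\|_{\Vb\to\Hb}\lesssim c_k|\eta| .
\end{equation}
By \eqref{eq:group} and duality, $\Uc_\eta-I:E_2^{j+1}\to E^j_2$ has norm $O(\eta)$ for $j=-1,0,1$. From now on $\eta$ ranges over $1,\frac12,\frac14,\dots$ Real interpolation gives
\begin{equation}
\label{eq:differences}
\big\|\,\eta^{-s}\|(\Uc_\eta-I)y\|_{E^j_2}\big\|_{\ell^p_\eta}\lesssim\|y\|_{E_p^{j+s}},\qquad j=-1,0,1 .
\end{equation}

\emph{Step 2. Tangential regularity.} Put $y_\eta=(\Uc_\eta-I)^2y$ and $[y]_{\mathsf t}=\|\eta^{-1-s}\|y_\eta\|_\Hb\|_{\ell^p_\eta}$. Note that $[y]_{\mathsf t}\lesssim\|y\|_{E_p^{1+s}}$. By \eqref{eq:commutator}, $y_\eta$ solves \eqref{eq:smr} with new data whose norms in $\Vb'$ and $\ell^2(\Hb)$ are $O(\mathsf r_\eta)$, where
\[
\mathsf r_\eta=\|(\Uc_\eta-I)f\|_{\Vb'}+\|(\Uc_\eta-I)g\|_{\ell^2(\Hb)}+\eta\|y\|_\Vb .
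\]
Also $\|y_\eta\|_\Hb\lesssim\mathsf r_\eta$. Since $p-2\le1$, It\^o's formula for $\|y_\eta\|_\Hb^p$ and \eqref{eq:coercive} give, for $t\le t_*$,
\begin{equation}
\label{eq:tangential.energy}
\Eb\int_0^t\|y_\eta\|_\Hb^{p-2}\|y_\eta\|_\Vb^2\lesssim\Eb\int_0^t\|y_\eta\|_\Hb^{p-2}\,\mathsf r_\eta^2 .
\end{equation}
The identity $y_{2\eta}=4y_\eta+(\Uc_\eta+3I)(\Uc_\eta-I)y_\eta$ implies
\[
\|y_\eta\|_\Hb^2\le\tfrac18\|y_{2\eta}\|_\Hb^2+C\eta^2\|y_\eta\|_\Vb^2.
\]
Multiply by $\|y_\eta\|_\Hb^{p-2}$, integrate, and use \eqref{eq:tangential.energy} and H\"older's inequality. With norms taken in $L^p(\Omega\times(0,t))$, this gives
\[
\|y_\eta\|_{L^p(\Hb)}\le2^{-3/2}\|y_{2\eta}\|_{L^p(\Hb)}+C\eta\|\mathsf r_\eta\|_{L^p}.
\]
Multiply by $\eta^{-1-s}$ and take the $\ell^p_\eta$ norm. Since $1+s<3/2$, the first term on the right is absorbed, up to the term with $y_2$, which is $O(\|y\|_{L^p(\Hb)})$. By \eqref{eq:differences},
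\begin{equation}
\label{eq:tangential}
\Eb\int_0^t[y]_{\mathsf t}^p\lesssim\Eb\int_0^t\|f\|^p_{E_p^{s-1}}+\|g\|^p_{\ell^2(E^s_p)}+\|y\|_\Vb^p .
\end{equation}

\emph{Step 3. Mixed derivatives.} The quotients $q_\eta=\eta^{-1}(\Uc_\eta-I)y$ converge to $\Tc y$ in $\Hb$, and $q_{2\eta}-q_\eta=y_\eta/(2\eta)$. Summing this identity and using \eqref{eq:differences}, we get
\[
\big\|\eta^{-s}\|\Tc y-q_\eta\|_\Hb\big\|_{\ell^p_\eta}\lesssim[y]_{\mathsf t},\qquad\big\|\eta^{1-s}\|q_\eta\|_\Vb\big\|_{\ell^p_\eta}\lesssim\|y\|_{E_p^{1+s}}.
\]
Let $N_0$ be a large dyadic number. For $N\ge N_0$ we use $\|S_N\Tc y\|_\Hb\le\|\Tc y-q_\eta\|_\Hb+CN^{-1}\|q_\eta\|_\Vb$ with $\eta=N_0/N$. For $N<N_0$ we use $\|\Tc y\|_\Hb\lesssim\|y\|_\Vb$. Since $\Tc-\mathsf t\cdot\nabla$ is bounded from $\Vb$ to $H^1_x\Xc$, it follows that
\begin{equation}
\label{eq:mixed}
\|\mathsf t\cdot\nabla y\|_{\mathsf B^s_p}\le CN_0^{s-1}\|y\|_{E_p^{1+s}}+C_{N_0}\big([y]_{\mathsf t}+\|y\|_\Vb\big).
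\end{equation}

\emph{Step 4. Conclusion.} Let $\varrho\in C^\infty(\overline{\Mc_0})$ be positive in $\Mc_0$ and equal to the distance to the boundary near $\partial\Mc_0$. The fields $\mathsf t_0=\nabla^\perp\varrho$, $\mathsf t_1=(\varrho,0)$ and $\mathsf t_2=(0,\varrho)$ are tangent to the boundary. Let $\psi_\lambda=\psi(\varrho/\lambda)$, where $\psi$ is a smooth cut-off equal to $1$ near $0$. For small $\lambda$,
\[
\phi_k^H=\psi_\lambda(\phi_k^H\cdot\mathsf t_0)\,\mathsf t_0+\sum_{j=1}^2\frac{1-\psi_\lambda}\varrho\,\phi_k^j\,\mathsf t_j+\psi_\lambda(\phi_k^H\cdot\nabla\varrho)\nabla\varrho .
\]
By (A1), the function $\phi_k^H\cdot\nabla\varrho$ and its $\zeta$-derivative are $O(c_k\varrho)$. The last term is thus a multiplier of norm $O(c_k\lambda)$ on $L^2_x\Xc$ and $O(c_k)$ on $H^1_x\Xc$, and hence of norm $O(c_k\lambda^{1-s})$ on $\mathsf B^s_p$. Given $\epsilon_0>0$, choose first $\lambda$ and then $N_0$ in \eqref{eq:mixed}. With Lemma \ref{lem:spaces} we obtain
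\[
\|\Bb y\|_{\ell^2(E^s_p)}+\|\Cb y\|_{E_p^{s-1}}\le\epsilon_0\|y\|_{E_p^{1+s}}+C_{\epsilon_0}\Big(\sum_{j=0}^2[y]_{\mathsf t_j}+\|y\|_\Vb\Big).
\]
Now treat $\Cb y$ and $\Bb_ky$ as data in the estimate for $\phi_k=0$. Absorb the term with $\epsilon_0$ and use \eqref{eq:tangential}. This proves the claim on $(0,t)$ with the extra term $C\Eb\int_0^t\|y\|_\Vb^p$ on the right. That term is removed by the inequalities $\|y\|_\Vb\le\epsilon_1\|y\|_{E_p^{1+s}}+C_{\epsilon_1}\|y\|_\Hb$ and $\|y\|_\Hb\lesssim\|y\|_{E^\gamma_p}$, together with Gronwall's lemma.
\end{proof}

\subsection{The scalar equation}

\begin{lemma}
\label{lem:Lq}
Let $q$ and $p$ be as in \eqref{eq:exponents}, and let $\mathcal W=H^1_\Gamma$ or $\mathcal W=H^1$. Let $b$ be a progressively measurable admissible field with $\ub(b)\in L^\infty(0,t_*;L^6)$ a.s. Let $u$ have paths in $C([0,t_*];L^2)\cap L^2(0,t_*;\mathcal W)$ and satisfy \eqref{eq:scalar} for all $\Psi\in\mathcal W$, where $f_3=F_2=0$ if $\mathcal W=H^1$. Then, in the notation \eqref{eq:sources},
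\[
\big\||u|^{q/2}\big\|_\Ec^{2/q}\preceq\|u(0)\|_q+\|\mathsf s_1\|_{L^2_t}+\|\mathsf s_2\|_{L^p_t},
\]
provided that the right-hand side is a.s.\ finite. The constant does not depend on $b$.
\end{lemma}

\begin{proof}
For $M>0$ define $\Theta$ by $\Theta(0)=\Theta'(0)=0$ and $\Theta''(r)=(|r|\wedge M)^{q-2}$, and put $\mathsf u=\int_0^{|u|}\sqrt{\Theta''}$. Uniformly in $M$,
\[
\Theta(u)\simeq\mathsf u^2,\qquad|\Theta'(u)|\le\mathsf u\sqrt{\Theta''(u)},\qquad\Theta''(u)\lesssim\mathsf u^{2-4/q},\qquad|\nabla_3\mathsf u|^2=\Theta''(u)|\nabla_3u|^2 .
\]
The drift of $u$ lies in $L^2_t\mathcal W'$ and $\Theta''$ is bounded and continuous. So It\^o's formula for variational solutions \cite{Pa,Kr} applies to $\int_\Mc\Theta(u)$. The transport term $n(b,u,\Theta'(u))$ is the pairing of $\ub(b)$ with a gradient, and it vanishes. By (A2), $\mathsf a_\theta-\frac12\sum_k\phi_k\otimes\phi_k\ge\frac\kappa2\mathsf a$. Using Young's inequality, and Hardy's inequality $\|\mathsf u/\zeta\|_2\lesssim\|\nabla_3\mathsf u\|_2$ for the term $F_2$, we get
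\[
d\int_\Mc\Theta(u)+c\|\nabla_3\mathsf u\|_2^2\,dt\le C(I_1+I_2)\,dt+d\mathsf m,
\]
where $\mathsf m$ is a local martingale and
\[
I_1=\int_\Mc\big(|f_1|+|f_2|+\zeta^{-2/q}|f_3|\big)\mathsf u^{2-2/q},\qquad I_2=\int_\Mc\Big(|F_1|^2+|F_2|^2+\sum_k|G_k|^2\Big)\mathsf u^{2-4/q}.
\]
Tangency gives $|\int_\Mc\phi_k\cdot\nabla_3\Theta(u)|\lesssim c_k\|\mathsf u\|_2^2$, so $d\langle\mathsf m\rangle\lesssim\|\mathsf u\|_2^2(\|\mathsf u\|_2^2+I_2)\,dt$.

At fixed $\zeta$, the H\"older and Gagliardo--Nirenberg inequalities on $\Mc_0$ give
\begin{align*}
\int|F|^2\mathsf u^{2-4/q}\,dx&\lesssim\|F\|^2_{L^p_x}\|\mathsf u\|_{L^2_x}^{1-2/q}\|\mathsf u\|_{H^1_x}^{1-2/q},\\
\int|f_2|\mathsf u^{2-2/q}\,dx&\lesssim\|f_2\|_{L^{q^*}_x}\|\mathsf u\|_{L^2_x}^{1-2/q}\|\mathsf u\|_{H^1_x},\\
\int\zeta^{-2/q}|f_3|\mathsf u^{2-2/q}\,dx&\lesssim\|f_3\|_{L^2_x}\|\mathsf u\|_{L^2_x}^{1-2/q}\|\mathsf u/\zeta\|_{L^2_x}^{2/q}\|\mathsf u\|_{H^1_x}^{1-2/q}.
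\end{align*}
For $f_1$ we use the three-dimensional bound $\|\mathsf u\|_{4-4/q}^{2-2/q}\lesssim\|\mathsf u\|_2^{1-2/q}\|\mathsf u\|_{H^1}$, which is valid for $q\le6$. H\"older's inequality in $\zeta$ and Hardy's inequality now yield
\[
I_1\lesssim\mathsf s_1\|\mathsf u\|_2^{1-2/q}\|\mathsf u\|_{H^1},\qquad I_2\lesssim\mathsf s_2^2\|\mathsf u\|_2^{1-2/q}\|\mathsf u\|_{H^1}^{1-2/q}.
\]
Since $\frac2p+\frac12(1-\frac2q)=1$, we obtain after localization and the Burkholder--Davis--Gundy inequality
\[
\Eb\|\mathsf u\|^2_{\Ec(\tau)}\lesssim\Eb\Big[\|u(0)\|_q^q+\|\mathsf s_1\|_{L^2(0,\tau)}\|\mathsf u\|_{\Ec(\tau)}^{2-2/q}+\|\mathsf s_2\|^2_{L^p(0,\tau)}\|\mathsf u\|_{\Ec(\tau)}^{2-4/q}+\int_0^\tau\|\mathsf u\|_2^2\,dt\Big].
\]
Young's inequality, Gronwall's lemma and the limit $M\to\infty$ give the claimed inequality for $q$-th moments. Lenglart's inequality completes the proof.
\end{proof}

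\end{document}
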